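\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}

\newcommand{\chiv}{\vec\chi}
\newcommand{\alphav}{\vec\alpha}

\title{Hardness of Coloring Tournaments without Graph Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{dichromatic number} $\chiv(T)$ of a tournament $T$ is the least number of acyclic sets that cover its vertices, and the \emph{acyclic number} $\alphav(T)$ is the largest size of an acyclic set. Chalermsook, Gahlawat, Klingelhoefer, Newman and Tang proved that, for every $\epsilon>0$, tournaments on $n$ vertices with $\chiv\le n^{\epsilon}$ cannot be efficiently distinguished from those with $\alphav\le n^{\epsilon}$, unless $\mathsf{NP}=\mathsf{RP}$. Their reduction from graph coloring iterates a randomized graph product.

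We give a short proof with no product. The tournament has the same vertices as the input graph, and the analysis is a single union bound. We then give a second short reduction, based on the Lov\'asz theta function. It is deterministic, so the theorem holds assuming only $\mathsf{P}\neq\mathsf{NP}$.
\end{abstract}

\section{Introduction}

Let $D$ be a digraph. A set of vertices is \emph{acyclic} if it induces no directed cycle. We write $\alphav(D)$ for the largest size of an acyclic set, and $\chiv(D)$ for the fewest acyclic sets that partition $V(D)$. The latter is the \emph{dichromatic number} of Neumann-Lara~\cite{NL82}. These parameters extend the independence number $\alpha(G)$ and the chromatic number $\chi(G)$ of a graph $G$, which are recovered by turning every edge into a pair of opposite arcs. For general digraphs, they are therefore at least as hard to approximate as $\alpha$ and $\chi$.

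This argument says nothing about \emph{tournaments}, which have exactly one arc between any two vertices. Acyclic sets in tournaments have long been studied in graph theory, from the work of Erd\H{o}s and Moser~\cite{EM64} to the tournament form of the Erd\H{o}s--Hajnal conjecture~\cite{APS01}.

On the complexity side, deciding whether a tournament has $\chiv\le 2$ is $\mathsf{NP}$-hard~\cite{CHZ07}. Feder, Hell and Subi~\cite{FHS19} proved hardness of approximation within $n^{1/2-\epsilon}$ for digraphs without 2-cycles, and Klingelhoefer and Newman~\cite{KN24} extended this to tournaments. Chalermsook, Gahlawat, Klingelhoefer, Newman and Tang~\cite{CGKNT26} then reached the factor $n^{1-\epsilon}$, assuming $\mathsf{NP}\neq\mathsf{RP}$. All three reductions start from the hardness of graph coloring~\cite{FK98,Zuc07}.

\subsection{Our Results}

In Section~\ref{S:hardness}, we give a simpler proof of the main theorem of~\cite{CGKNT26} (Theorem~\ref{thm:main} below). It starts from the same hardness result for graph coloring and proves everything else from scratch. The reduction orients the edges of the graph at random and the non-edges along a fixed order.

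The estimate behind this proof is of a standard kind. For complete graphs it is the argument of Erd\H{o}s and Moser~\cite{EM64}, and for balanced complete multipartite graphs it appears in Mohar and Wu~\cite[Theorem~3.4]{MW16}. Closest to it, Aboulker, Havet, Pirot and Schabanel~\cite[Lemma~2.4]{AHPS24} use a random orientation of an arbitrary graph to make every acyclic set have average degree $O(\log n)$. Our contribution here is to observe that such an estimate can replace the entire product construction of~\cite{CGKNT26}.

In Section~\ref{S:det}, we strengthen the theorem to $\mathsf{NP}$-hardness under deterministic reductions (Theorem~\ref{thm:det}). This second proof reverses every edge instead of tossing coins. The resulting correspondence between graphs and tournaments is well known, and so is the fact that it loses at most a factor of the clique number; see Nguyen, Scott and Seymour~\cite[4.1]{NSS23}. The step that appears to be new is to use the theta function to dispose of inputs with a large clique. Feder, Hell and Subi derandomize their own reduction differently, by explicit bipartite Ramsey graphs, following a suggestion of Alon. We need no such construction.

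\section{Hardness Results}\label{S:hardness}

Throughout, $n\ge 2$ is the number of vertices and logarithms are to base $2$. Every $n$-vertex tournament satisfies $\alphav\cdot\chiv\ge n$.

\begin{theorem}[{\cite[Theorem 2.1]{CGKNT26}}]\label{thm:main}
Fix $\epsilon\in(0,1)$. Unless $\mathsf{NP}=\mathsf{RP}$, no polynomial-time algorithm tells apart the following two kinds of tournaments $T$:
\begin{itemize}
\item (Completeness:) $\chiv(T)\le n^{\epsilon}$, and hence $\alphav(T)\ge n^{1-\epsilon}$.
\item (Soundness:) $\alphav(T)\le n^{\epsilon}$, and hence $\chiv(T)\ge n^{1-\epsilon}$.
\end{itemize}
\end{theorem}

Lowering $\epsilon$ shrinks both cases, so we may assume that $\epsilon$ is rational and less than $1/2$. The two cases are then disjoint. Applying the theorem with $\epsilon/3$ gives a gap of $n^{1-2\epsilon/3}>n^{1-\epsilon}$ in each parameter, which yields the following.

\begin{corollary}\label{cor:approx}
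Fix $\epsilon\in(0,1)$. Unless $\mathsf{NP}=\mathsf{RP}$, neither $\alphav$ nor $\chiv$ can be approximated on tournaments within a factor of $n^{1-\epsilon}$ in polynomial time.
\end{corollary}

\paragraph{High-level overview:}
The earlier reductions replace each vertex of a graph $G$ by a large cloud, so that every single edge of $G$ forces a directed cycle between any large subsets of its two clouds. The clouds inflate the instance, and~\cite{CGKNT26} restores the gap by iterating the construction about $5/\epsilon$ times.

However, no single edge has to force anything. A set much larger than $\alpha(G)$ already spans many edges, and each of them is an independent chance to violate a proposed acyclic ordering. Naming an ordered set costs $\log n$ bits per vertex, so slightly more than $\log n$ edges per vertex suffice for a union bound. We can therefore keep the orientation rule of~\cite{CGKNT26}, use clouds of size one, and apply it once.

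\subsection{Main Reduction Lemma}

\begin{lemma}\label{lem:reduction}
Given an $n$-vertex graph $G$, one can sample in polynomial time a tournament $T$ on $V(G)$ such that
\begin{itemize}
\item $\chiv(T)\le\chi(G)$ always, and
\item $\alphav(T)<(2\lceil\log n\rceil+3)\,\alpha(G)$ with probability at least $7/8$.
\end{itemize}
\end{lemma}

We first deduce Theorem~\ref{thm:main}. The starting point is the theorem of Feige and Kilian, as derandomized by Zuckerman, in the form also used in~\cite{CGKNT26}.

\begin{theorem}[\cite{FK98,Zuc07}]\label{thm:FK}
For every fixed $\gamma\in(0,1/2)$, it is $\mathsf{NP}$-hard to tell apart the following two kinds of $n$-vertex graphs $G$:
\begin{itemize}
\item (Completeness:) $\chi(G)\le n^{\gamma}$.
\item (Soundness:) $\alpha(G)\le n^{\gamma}$.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that a polynomial-time algorithm $\mathcal A$ accepts the tournaments in the completeness case and rejects those in the soundness case. Let $G$ be an instance of Theorem~\ref{thm:FK} with $\gamma=\epsilon/2$. Instances of bounded size can be solved by exhaustive search, so assume that $2\lceil\log n\rceil+3\le n^{\gamma}$. Sample $T$ by Lemma~\ref{lem:reduction} and run $\mathcal A$ on it.

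If $\chi(G)\le n^{\gamma}$, then $\chiv(T)\le n^{\epsilon}$, and $\mathcal A$ always accepts. If $\alpha(G)\le n^{\gamma}$, then with probability at least $7/8$ we have $\alphav(T)\le n^{2\gamma}=n^{\epsilon}$, and $\mathcal A$ rejects. Thus $\mathsf{NP}\subseteq\mathsf{coRP}$. Taking complements gives $\mathsf{coNP}\subseteq\mathsf{RP}\subseteq\mathsf{NP}$, so $\mathsf{NP}=\mathsf{coNP}=\mathsf{RP}$.\footnote{If $\mathcal A$ is itself randomized with bounded error, the same argument gives $\mathsf{NP}\subseteq\mathsf{BPP}$, which also implies $\mathsf{NP}=\mathsf{RP}$~\cite{Ko82}.}
\end{proof}

\subsection{Proof of Lemma~\ref{lem:reduction}}

Let $V(G)=\{1,\dots,n\}$ and $a=\alpha(G)$. To build $T$, direct each non-edge of $G$ from its smaller end to its larger end, and direct each edge of $G$ by an independent fair coin. Inside an independent set of $G$, every arc goes from a smaller vertex to a larger one, so the set is acyclic in $T$. Hence $\chiv(T)\le\chi(G)$.

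For the second property, we use the following case of Tur\'an's theorem~\cite{Tur41}.

\begin{claim}\label{clm:turan}
For every integer $r\ge1$, any set $S$ of $ra$ vertices spans at least $a\binom r2$ edges of $G$.
\end{claim}

\begin{proof}
We use induction on $r$, the case $r=1$ being trivial. Take a maximal independent set of $G[S]$ and extend it to a set $A\subseteq S$ of exactly $a$ vertices. By maximality, each of the $(r-1)a$ vertices of $S\setminus A$ has a neighbor in $A$. By induction, $S\setminus A$ spans at least $a\binom{r-1}{2}$ further edges. The total is at least $a\binom r2$.
\end{proof}

Set $r=2\lceil\log n\rceil+3$ and $s=ra$. Call a sequence $x_1,\dots,x_s$ of distinct vertices \emph{forward} if $x_i\to x_j$ in $T$ whenever $i<j$. If $\alphav(T)\ge s$, then a topological order of an acyclic set of size $s$ is a forward sequence.

By Claim~\ref{clm:turan}, a fixed sequence spans at least $s(r-1)/2\ge s\log(2n)$ edges of $G$. It is forward only if the coin of each of these edges takes one prescribed value, which has probability at most $(2n)^{-s}$. There are at most $n^s$ sequences, so
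\[
\Pr[\alphav(T)\ge s]\;\le\; n^s(2n)^{-s}\;=\;2^{-s}\;\le\;1/8 .
\]
This proves Lemma~\ref{lem:reduction}, and the proof of Theorem~\ref{thm:main} is complete.\qed

\section{A Deterministic Reduction}\label{S:det}

\begin{theorem}\label{thm:det}
For every fixed $\epsilon\in(0,1)$, telling apart the two cases of Theorem~\ref{thm:main} is $\mathsf{NP}$-hard under deterministic many-one reductions. In particular, Theorem~\ref{thm:main} and Corollary~\ref{cor:approx} hold with $\mathsf{P}=\mathsf{NP}$ in place of $\mathsf{NP}=\mathsf{RP}$.
\end{theorem}

For a graph $G$ on $\{1,\dots,n\}$, let $T_G$ be the tournament in which each non-edge points to its larger end and each edge points to its smaller end. Thus $G$ is a \emph{backedge graph} of $T_G$. Let $\omega(G)$ denote the clique number of $G$. The next lemma is implicit in~\cite[4.1]{NSS23}. We prove it by Seidenberg's argument~\cite{Sei59} for the Erd\H{o}s--Szekeres theorem~\cite{ES35}.

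\begin{lemma}\label{lem:backedge}
Every graph $G$ satisfies $\chiv(T_G)\le\chi(G)$ and $\alphav(T_G)\le\alpha(G)\,\omega(G)$.
\end{lemma}

\begin{proof}
As before, independent sets of $G$ are acyclic, which gives the first inequality. For the second, list an acyclic set as $x_1,\dots,x_m$ with $x_i\to x_j$ whenever $i<j$. For $i<j$, we then have $x_i<x_j$ exactly when $x_i$ and $x_j$ are non-adjacent in $G$. So increasing subsequences are independent sets and decreasing subsequences are cliques.

Label each term by the lengths of the longest increasing and the longest decreasing subsequence ending at it. If $i<j$, then $x_j$ extends one of these two subsequences ending at $x_i$, so the labels are distinct. They lie in $\{1,\dots,\alpha(G)\}\times\{1,\dots,\omega(G)\}$, and hence $m\le\alpha(G)\,\omega(G)$.
\end{proof}

Theorem~\ref{thm:FK} does not bound $\omega(G)$ in the soundness case. But a graph with a large clique cannot be in the completeness case, and the theta function $\vartheta$ certifies this efficiently.

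\begin{theorem}[\cite{Lov79,GLS81}]\label{thm:theta}
Every graph $G$, with complement $\overline G$, satisfies $\omega(G)\le\vartheta(\overline G)\le\chi(G)$. A rational number within $1/4$ of $\vartheta(\overline G)$ can be computed in deterministic polynomial time.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Again assume that $\epsilon<1/2$ is rational. Fix a tournament $T_0$, depending only on $\epsilon$, with $\alphav(T_0)\le|V(T_0)|^{\epsilon}$. One exists by~\cite{EM64}, or by Lemma~\ref{lem:reduction} applied to a large complete graph.

Let $G$ be an instance of Theorem~\ref{thm:FK} with $\gamma=\epsilon/2$. Round the number computed in Theorem~\ref{thm:theta} to a nearest integer $t$, so that $\omega(G)\le t\le\chi(G)$. Output $T_G$ if $t\le n^{\gamma}$, and output $T_0$ otherwise.

If $\chi(G)\le n^{\gamma}$, then $t\le n^{\gamma}$. The output is $T_G$, and $\chiv(T_G)\le n^{\epsilon}$ by Lemma~\ref{lem:backedge}. Now suppose that $\alpha(G)\le n^{\gamma}$. If the output is $T_0$, it is in the soundness case by its choice. Otherwise $\omega(G)\le t\le n^{\gamma}$, and Lemma~\ref{lem:backedge} gives $\alphav(T_G)\le n^{2\gamma}=n^{\epsilon}$.
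\end{proof}

\section{Conclusions and Open Questions}

The $n^{1-\epsilon}$ hardness of graph coloring passes to tournaments with no increase in the number of vertices. In the soundness case, the randomized reduction loses a factor of $O(\log n)$, while the deterministic one loses a factor of $\omega(G)$. We do not know whether one reduction can have both advantages.

\begin{question}
Is there a deterministic polynomial-time algorithm that, given a graph $G$, outputs a tournament $T$ on $V(G)$ with $\chiv(T)\le\chi(G)$ and $\alphav(T)\le\alpha(G)(\log n)^{O(1)}$?
\end{question}

\end{document}
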